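# A short proof of adaptive $\ell_p/\ell_p$ sparse recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakos, Shi, Woodruff and Zhang proved that for $0<p<2$, $(1+\varepsilon)$-approximate $\ell_p/\ell_p$ sparse recovery is possible with $O(k\varepsilon^{-p/2}\log\log n\cdot\mathrm{polylog}(1/\varepsilon))$ adaptive linear measurements in $O(\log\log n)$ rounds. We give a short, self-contained proof, which also removes the factor $\mathrm{polylog}(1/\varepsilon)$. The algorithm multiplies the coordinates by independent random weights, runs one tree search, and reads the coordinates it finds. The analysis uses only Markov's and Chebyshev's inequalities and the distribution of a complex Gaussian.

## 1. Introduction

An adaptive algorithm learns about an unknown $x\in\mathbb R^n$ through real linear measurements. These are made in rounds, and each round may depend on the outcomes of earlier ones. For $S\subseteq[n]$, let $x_S$ be $x$ with the coordinates outside $S$ set to zero. Let $x_{-k}$ be $x$ with its $k$ largest coordinates in absolute value set to zero. The goal is to output $\hat x$, not necessarily $k$-sparse, with

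$$\|x-\hat x\|_p\le(1+\varepsilon)\|x_{-k}\|_p. \tag{1}$$

### Previous results

For $p=2$, Indyk, Price and Woodruff [IPW] achieved (1) with $O((k/\varepsilon)\log\log(\varepsilon n/k))$ measurements in $O(\log^*k\cdot\log\log(\varepsilon n/k))$ rounds. Li, Nakos and Woodruff [LNW] reduced the failure probability. For $p=1$, Price and Woodruff [PW] gave a non-adaptive scheme with $O(k\varepsilon^{-1/2}\log^3(1/\varepsilon)\log n)$ measurements.

For fixed $0<p<2$, the main theorem of Nakos, Shi, Woodruff and Zhang [NSWZ, Theorem 1] achieves (1) with probability $2/3$, using $O(\log\log n)$ rounds and

$$O\big(k\varepsilon^{-p/2}\log\log n\cdot\mathrm{polylog}(1/\varepsilon)\big)$$

measurements. They also give a lower bound of $\Omega(k\varepsilon^{-p/2}/\log^2(k/\varepsilon))$.

I know of no other proof of their upper bound, and of no improvement on it. Kunsch and Wnuk [KW] give a simpler adaptive algorithm for a different problem, in which the error is measured against a norm of the whole vector $x$.

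### What is new

**Theorem.** *Let $0<p\le2$, $0<\varepsilon\le1$ and $1\le k\le n$, and put $\Lambda=\log\log(16+n\varepsilon^{p/2}/k)$. There is a randomized algorithm that makes*

$$O\big(p^{-1}k\,\varepsilon^{-p/2}\,\Lambda\big)$$

*linear measurements in $O(\Lambda)$ rounds and, for every $x\in\mathbb R^n$, satisfies (1) with probability at least $9/10$. The implied constants are absolute.*

This contains Theorem 1 of [NSWZ] and removes its factor $\mathrm{polylog}(1/\varepsilon)$. At $p=2$ it gives the measurement bound of [IPW] without the factor $\log^*k$ in the number of rounds. Our constants are large, and we do not optimize them.

The main contribution is the proof. The argument of [NSWZ] has four layers:

1. a high-probability 1-sparse recovery routine, taken from [IPW, LNW];
2. an $\ell_\infty/\ell_2$ scheme, built from that routine, a tail-norm estimator and a partition CountSketch;
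3. an $\ell_2/\ell_2$ scheme with $O(\log\log n)$ rounds, built from the second layer by further hashing and a CountSketch clean-up;
4. a reduction that calls the third layer with three parameter settings and at logarithmically many sampling rates, analysed through three cases and a dyadic decomposition of the tail.

We replace the first three layers by one lemma, proved from scratch in Section 2. We replace the fourth by a single call to that lemma and the pointwise inequality (6) in Section 3. No result on sketching or sparse recovery is assumed.

### Borrowed ideas

The pair of measurements $\alpha,\beta$ below and the doubly exponential branching come from [IPW]. Searching a tree with a short list of live nodes goes back at least to [CM]. Testing whether a bucket contains just one large entry is a familiar device in sparse Fourier algorithms. Paying for missed large coordinates with recovered small ones is the key idea of [PW] and [NSWZ]. Rescaling at random before looking for large coordinates is the precision sampling technique of [AKO].

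The new ingredients are the rule that handles collisions within the search, its analysis, and the choice of weights.

## 2. Finding large coordinates

**Lemma.** *For every integer $m\ge1$ there is a randomized algorithm that, on input $y\in\mathbb R^n$, uses $O(\log\log(16+n/m))$ rounds of $O(m)$ measurements each and returns a set $S\subseteq[n]$ of size $O(m)$. The set $S$ does not change when $y$ is multiplied by a positive scalar. If*

$$\sum_i\min(1,y_i^2)\le m, \tag{2}$$

*then there is an event $E$ with $\Pr[E]\ge0.99$ such that*

$$\Pr[E\text{ and }i\notin S]\le\frac1{100\,y_i^2}\qquad\text{whenever }y_i\ne0.$$

The search descends a random tree. Almost every node has at most one significant coordinate below it, and two complex measurements point to the child that contains it. At the few nodes where the measurements fit no child, we can afford to keep all the children.

**Proof.** Let $g_1,\dots,g_n$ be independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$. For real $c_i$, the variable $X=|\sum_ic_ig_i|^2$ is exponential with mean $V=\sum_ic_i^2$. Since $1-z\le e^{-z}\le z^{-2}$ for $z>0$, we have for every $u>0$

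$$\Pr[X\le u]\le u/V,\qquad \Pr[X>u]\le(V/u)^2. \tag{3}$$

The second bound also holds when $V=0$.

**The forest.** Define

$$N_0=2^{90}m,\qquad D_t=\lfloor(N_t/m)^{1/9}\rfloor,\qquad N_{t+1}=D_tN_t.$$

Then $D_0=2^{10}$ and $D_{t+1}\ge\lfloor D_t^{10/9}\rfloor\ge D_t^{1.1}\ge2D_t$. Thus

$$N_t\ge mD_t^9,\qquad \sum_t1/D_t\le2^{-9}, \tag{4}$$

and the first $L$ with $N_L\ge n$ is $O(\log\log(16+n/m))$.

Take a forest with $N_0$ roots in which each node at level $t<L$ has $D_t$ children, numbered $1,\dots,D_t$. Level $t$ has $N_t$ nodes. Place the $n$ coordinates at distinct leaves, uniformly at random and independently of the $g_i$. Two given coordinates then lie below the same level-$t$ node with probability at most $1/N_t$.

Write $i\in v$ if coordinate $i$ lies below the node $v$. If $v$ is at level $t<L$, let $d_t(i)$ be the number of the child of $v$ that leads to $i$. Put

$$\alpha_v=\sum_{i\in v}g_iy_i,\qquad \beta_v=\sum_{i\in v}d_t(i)\,g_iy_i,$$

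and define the residuals

$$R_v(d)=|\beta_v-d\alpha_v|^2=\Big|\sum_{i\in v}(d_t(i)-d)\,g_iy_i\Big|^2,\qquad R_v=\min_{d\in[D_t]}R_v(d).$$

**The search.** All roots are *live*. For $t=0,\dots,L-1$, do the following, breaking ties in a fixed order.

1. Measure $\alpha_v$ and $\beta_v$ at every live node $v$ of level $t$. This takes four real measurements per node.
2. Select the $q_t=\lfloor m/D_t^2\rfloor$ of these nodes with the largest $R_v$, or all of them if there are fewer. Make all their children live.
3. At every other live node $v$ of level $t$, make live only the child $d$ that minimizes $R_v(d)$.

Return the set $S$ of coordinates at live leaves.

From level $t$ to level $t+1$, the number of live nodes grows by at most $q_tD_t\le m/D_t$. By (4), no level has more than $N_0+m$ live nodes. This bounds both the number of measurements and $|S|$. The search only compares residuals, so scaling $y$ does not change $S$.

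Now assume (2). Call a node $v$ at level $t<L$ *noisy* if $R_v>1/D_t$, whether or not it is live. Let $E$ be the event that each level $t<L$ has at most $q_t$ noisy nodes. This event does not refer to the course of the search.

**The event $E$ is likely.** Put $b_i=\min(1,y_i^2)$. Fix the placement and a nonempty node $v$ at level $t$; empty nodes are never noisy. Let $\ell\in v$ maximize $|y_\ell|$. We have $R_v\le R_v(d_t(\ell))$. The term $i=\ell$ vanishes from the latter residual, so its mean is at most $D_t^2\sum_{i\in v,\,i\ne\ell}y_i^2$. By (3),

$$\Pr_g[v\text{ is noisy}]\le\min\Big(1,\;D_t^3\sum_{i\in v,\,i\ne\ell}y_i^2\Big)^2\le D_t^6\Big(\sum_{i\in v,\,i\ne\ell}b_i\Big)^2\le D_t^6\sum_{i,j\in v,\;i\ne j}b_ib_j.$$

The last sum is over ordered pairs, and the last step uses $b_i^2\le b_ib_\ell$.

Sum over all nodes of level $t$ and average over the placement. By (2) and (4), the expected number of noisy nodes at level $t$ is at most

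$$D_t^6\,m^2/N_t\le m/D_t^3.$$

By Markov's inequality, their number exceeds $m/D_t^2$ with probability at most $1/D_t$. Summing over $t$ gives $\Pr[E]\ge1-2^{-9}\ge0.99$.

**Large coordinates are rarely lost.** On $E$, step 2 selects every noisy live node. So if $E$ holds and $i\notin S$, then at some level $t$ the ancestor $v$ of $i$ was not noisy, and step 3 chose a child $d\ne d_t(i)$. For this pair $(t,d)$,

$$R_v(d)=R_v\le1/D_t.$$

For any fixed placement and fixed pair $(t,d)$, the variable $R_v(d)$ is exponential with mean at least $(d_t(i)-d)^2y_i^2$. A union bound over all pairs, with (3) and (4), therefore gives

$$\Pr_g[E\text{ and }i\notin S]\le\sum_{t<L}\;\sum_{d\ne d_t(i)}\frac1{D_t\,(d_t(i)-d)^2\,y_i^2}\le\frac{\pi^2}{3}\cdot\frac{2^{-9}}{y_i^2}\le\frac1{100\,y_i^2}.$$

Averaging over the placement completes the proof. ∎

## 3. Proof of the theorem

Let $H$ be the set of the $k$ largest coordinates of $x$ in absolute value, and let $T=\sum_{i\notin H}|x_i|^p$. We show that $\|x-\hat x\|_p^p\le(1+\varepsilon)T$ with probability at least $9/10$. To obtain (1), replace $\varepsilon$ by $p\varepsilon/2$. This suffices because $1+p\varepsilon/2\le(1+\varepsilon)^p$, and it multiplies $\varepsilon^{-p/2}$ by only $(2/p)^{p/2}<2$.

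**The weights.** Let $w$ be a random variable with values in $[1,\varepsilon^{-1/2}]$ and

$$\Pr[w\ge u]=\varepsilon^{p/2}u^{p-2}\qquad(1<u\le\varepsilon^{-1/2}).$$

The right side is nonincreasing and at most $1$, so this defines a distribution, with atoms at the endpoints. We need two properties of it. The first is

$$\mathbb E\,w^2=1+\int_1^{\varepsilon^{-1/2}}2\varepsilon^{p/2}u^{p-1}\,du\le1+\frac2p. \tag{5}$$

The second is

$$\varepsilon^{p/2}a^2\le\varepsilon a^p+a^p\Pr[wa\ge1]\qquad(0\le a\le1). \tag{6}$$

Indeed, $\varepsilon^{p/2}a^{2-p}$ is at most $\varepsilon$ when $0<a<\sqrt\varepsilon$, and at most $\Pr[w\ge1/a]$ when $\sqrt\varepsilon\le a\le1$.

**The algorithm.** Put $s=100k\varepsilon^{-p/2}$ and $m=\lceil600s/p\rceil$.

> Draw independent copies $w_1,\dots,w_n$ of $w$. Run the search of the Lemma, with parameter $m$, on the vector $y=(w_ix_i)_i$. Read $x_i$ for each $i$ in the returned set $S$, and output $\hat x=x_S$.

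A linear measurement of $y$ is a linear measurement of $x$. Reading $x_S$ takes one more round and $O(m)$ measurements. So the numbers of measurements and rounds are as claimed.

**Normalization.** Suppose first that $x$ has at most $s$ nonzero coordinates outside $H$, and fix the weights. Then $y$ has at most $k+s\le m$ nonzero coordinates, so $\lambda y$ satisfies (2) for every $\lambda>0$. Since $S$ does not depend on $\lambda$, the Lemma gives

$$\Pr[\hat x\ne x]\le0.01+\sum_{i:\,y_i\ne0}\frac{1}{100\lambda^2y_i^2}.$$

Letting $\lambda\to\infty$ settles this case.

Otherwise, the continuous function $\lambda\mapsto\sum_{i\notin H}\min(1,\lambda^2x_i^2)$ takes the value $s$ at some $\lambda>0$. Scaling $x$ changes neither $S$ nor the claim, so we may assume that

$$\sum_{i\notin H}a_i^2=s,\qquad\text{where }a_i=\min(1,|x_i|).$$

**The Lemma applies.** Since $w_i\ge1$, we have $\min(1,y_i^2)\le w_i^2a_i^2$. By (5),

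$$\mathbb E\sum_i\min(1,y_i^2)\le k+(1+2/p)s\le6s/p\le m/100.$$

So (2) holds with probability at least $0.99$. Let $F$ be the event that both (2) and the Lemma's event $E$ hold. Then $\Pr[F]\ge0.98$, and whenever $x_i\ne0$,

$$\Pr[F\text{ and }i\notin S\mid w_1,\dots,w_n]\le\frac1{100\,y_i^2}. \tag{7}$$

**The gain.** The weights make some coordinates outside $H$ large enough to be found. Put

$$Q=\{i\notin H:w_ia_i\ge1\},\qquad G=\sum_{i\in Q}a_i^p,\qquad M=\varepsilon T+\mathbb EG.$$

Summing (6) with $a=a_i$ over $i\notin H$ gives

$$M\ge\varepsilon^{p/2}s=100k.$$

The variable $G$ is a sum of independent terms in $[0,1]$, so $\operatorname{Var}G\le\mathbb EG\le M$. By Chebyshev's inequality,

$$\Pr[G<\mathbb EG-M/2]\le4/M\le0.04. \tag{8}$$

**The loss.** Put

$$Z=\sum_{i\in H\setminus S}|x_i|^p+\sum_{i\in Q\setminus S}a_i^p.$$

We bound $\mathbb E[Z\mathbf 1_F\mid w_1,\dots,w_n]$ term by term.

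- A coordinate $i\in H$ contributes at most $1$. This is trivial if $|x_i|\le1$. Otherwise it follows from (7), because $|x_i|^p\le x_i^2\le y_i^2$.
- A coordinate $i\in Q$ has $|y_i|\ge1$, so by (7) it contributes at most $a_i^p/100$.

Hence $\mathbb E[Z\mathbf 1_F]\le k+\mathbb EG/100\le M/50$. By Markov's inequality,

$$\Pr[F\text{ and }Z>M/2]\le0.04. \tag{9}$$

**Conclusion.** By (8), (9) and $\Pr[F]\ge0.98$, with probability at least $0.9$ we have both $G\ge\mathbb EG-M/2$ and $Z\le M/2$. In that case,

$$
\begin{aligned}
\|x-x_S\|_p^p&\le T+\sum_{i\in H\setminus S}|x_i|^p-\sum_{i\in Q\cap S}a_i^p\\
&=T+Z-G\\
&\le T+M-\mathbb EG=(1+\varepsilon)T.
\end{aligned}
$$

This proves the theorem. ∎
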